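\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Pset}{\mathbb{P}}
\newcommand{\Gset}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Integrable matrices commuting with band matrices}
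\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric matrix is called integrable if its off-diagonal entries have the form $(A_mB_n-B_mA_n)/(x_m-x_n)$. Slepian's discrete prolate matrix is of this type, and it commutes with a Jacobi matrix. We ask which integrable matrices commute with a band matrix. Under a transcendence assumption we prove that a commuting full band matrix, of any width, forces the nodes $x_n$ to lie eventually on an elliptic lattice or one of its degenerations, and the vectors $(A_n,B_n)$ to solve a rational difference system. This leads to an explicit description of the case of Jacobi matrices. On elliptic lattices, and for nonresonant regular systems on the Askey-Wilson lattice, we give a necessary and sufficient condition for the truncations to commute with band matrices of bounded width. The solutions include families with free parameters, built from Casorati determinants, for which no Jacobi matrix will do.
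\end{abstract}

\maketitle

\section{Introduction}\label{se1}
In 1978 Slepian \cite{Sl} observed that the $N\times N$ matrix with entries $\frac{\sin\theta(m-n)}{\pi(m-n)}$ commutes with a Jacobi matrix. As for the prolate spheroidal functions \cite{SP}, this accident gives analytic and numerical access to the eigenvectors. Gr\"unbaum \cite{G1} then determined the Toeplitz matrices with the same property, and he has long promoted the general problem of finding band matrices that commute with naturally appearing full matrices, see \cite{G2}. Perlstadt \cite{Ps} and Perline \cite{Pe} found commuting Jacobi matrices for truncated Christoffel-Darboux kernels of the discrete classical polynomials. These were later recognized as algebraic Heun operators \cite{GVZ}, and they are now a tool in the study of entanglement in fermion chains \cite{CNV,EP}. Slepian's matrix and the Christoffel-Darboux kernels share the form
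\begin{equation}\label{1.1}
K_{mn}=\frac{A_mB_n-B_mA_n}{x_m-x_n},\qquad m\neq n.
\end{equation}
Such matrices are called integrable, see \cite{B}.

The usual explanation of these commuting pairs is bispectrality \cite{DG}. Casper and Yakimov \cite{CY} proved that self-adjoint bispectral Darboux transformations of the exponential, Airy and Bessel functions give integral operators commuting with differential operators, in general of high order. Together with Gr\"unbaum and Zurri\'an \cite{CGYZ} they did the same for Darboux transformations of the Hermite, Laguerre and Jacobi polynomials. These theorems give sufficient conditions, and they involve a continuous variable. In the purely discrete setting, the construction of \cite{Pe,GVZ} produces Jacobi matrices, and by Leonard's theorem \cite{Le} its nodes come from the Askey scheme. This leaves open which nodes can occur at all, and which matrices \eqref{1.1} commute with wider band matrices.

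Here we start from the commutation relation alone. We show that it forces consecutive nodes to satisfy a symmetric biquadratic equation, and the vectors $(A_n,B_n)$ to satisfy a first-order difference system with rational coefficients. The generic solutions of the biquadratic equation are the elliptic lattices, and all of them do occur. Thus the phenomenon extends beyond the Askey scheme. On an elliptic lattice we then settle the problem for arbitrary width. We attach to the system a weight $w$, which counts its singularities. The truncations of $K$ commute with band matrices of bounded width exactly when $w<6$, or $w=6$ and an explicit local condition holds.

The mechanism behind the local condition resembles one in Iliev's work \cite{I} on the Askey-Wilson polynomials, which builds on \cite{HI,R}. There a Casorati determinant transformation preserves the existence of $q$-difference operators because the terms of the transformed operator can be collected in pairs exchanged by an involution. Only finitely many conditions are lost, however large the order, and free parameters appear on the $q$-orbits preserved by $z\mapsto1/z$. An elliptic lattice has no dual operator, so the summation formula of \cite{I} is not available. Our pairing is local, between the shifts $u+jh$ and $u+kh$ which are exchanged by $u\mapsto-u$, and we count the surviving operators. Counting symmetric operators is an idea from \cite{CY}. The description of difference operators through Cauchy kernels and residue conditions, and of singularities of difference systems through lattices, is close to \cite{AB,Ra,RR}. Lattices were derived from second-order equations, in other problems, in \cite{SZ,VZ}.

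Two limitations should be stated. The necessity statements assume that $A_n/B_n$ is transcendental over $x_n$ in a strong sense, which excludes kernels of finite rank. Also, on degenerate lattices the shift has fixed points, and we analyze them only for nonresonant regular systems on the Askey-Wilson lattice. In the other degenerate cases we obtain the structure theorem and the description of the Jacobi case, but no criterion for higher width.

Section \ref{se2} introduces the notation and Section \ref{se3} states the results. In Section \ref{se4} we recover the lattice and the difference system. Section \ref{se5} contains the local analysis and the construction of the band matrices. Examples, including the Casorati families, are collected in Section \ref{se6}.

\section{Notations}\label{se2}
For a $2\times2$ matrix $S$ put $\adj S=(\tr S)I-S$. Then
\begin{equation}\label{2.1}
\det(SY,Y')=\det(Y,(\adj S)Y'),\qquad Y,Y'\in\Cset^2.
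\end{equation}
For a matrix function $G(x,y)$ we set $G^{\dagger}(x,y)=\adj G(y,x)$. ``Almost all'' means all but finitely many.

An \emph{integrable matrix} is a matrix $K=(K_{mn})_{m,n\geq0}$ satisfying \eqref{1.1}, where the nodes $x_n\in\Cset$ are distinct and $Y_n=(A_n,B_n)^t\neq0$. The diagonal is arbitrary. Its \emph{tails} are the matrices $K^{[N]}=(K_{mn})_{m,n\geq N}$. A \emph{band matrix} of width at most $\ell$ is a symmetric complex matrix $D$ with $D_{mn}=0$ for $|m-n|>\ell$. It is \emph{full} of width $\ell$ if moreover $D_{mn}\neq0$ for $0<|m-n|\leq\ell$. Jacobi matrices are the full band matrices of width one.

We call $K$ \emph{nondegenerate} if no nonzero polynomial in $x,A,B$, homogeneous in $A,B$, vanishes at infinitely many points $(x_n,A_n,B_n)$. Taking norms gives the following consequence.
\begin{itemize}
\item[(N)] Let $x$ be a nonconstant rational function on an irreducible curve $W$, and let $p_n\in W$ satisfy $x(p_n)=x_n$ for infinitely many $n$. If a form in $A,B$ with coefficients in $\Cset(W)$ vanishes at infinitely many $(p_n,Y_n)$, then it is zero.
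\end{itemize}

The nodes form a \emph{biquadratic lattice} for $n\geq n_0$ if there is a symmetric polynomial $Q(x,y)$, of degree two in each variable, such that the roots of $Q(x_n,y)$ are $x_{n-1}$ and $x_{n+1}$. By the implicit function theorem, the nodes then extend to holomorphic germs $x_n(t)$ with $x_n(0)=x_n$, $\dot x_n(0)\neq0$ and $Q(x_n(t),x_{n+1}(t))=0$.

A \emph{system} on the lattice is a rational matrix function $M=M^{\dagger}$ which is regular and invertible at the points $(x_n,x_{n+1})$, $n\geq n_0$. Starting from a holomorphic germ $Y_{n_0}(t)$, define
\begin{equation}\label{2.2}
Y_{n+1}(t)=c_n(t)M(x_n(t),x_{n+1}(t))Y_n(t),\qquad c_n^2\det M=\dot x_{n+1}/\dot x_n,
\end{equation}
with any choice of the square roots. Let $T_{km}(t)$ be the resulting matrix which carries $Y_m(t)$ to $Y_k(t)$, so that $\det T_{km}=\dot x_k/\dot x_m$. The functions
\begin{equation}\label{2.3}
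K_{mn}(s,t)=\frac{\det(Y_m(s),Y_n(t))}{x_m(s)-x_n(t)}
\end{equation}
are holomorphic at $s=t=0$, also for $m=n$. We say that the matrix $(K_{mn}(0,0))$ is \emph{generated} by $M$. It depends only on the restriction of $M$ to the curve $Q=0$, up to a scalar factor. Changing $\dot Y_{n_0}(0)$ adds an arbitrary multiple of the identity to it.

M\"obius transformations of $x$ can be absorbed in $Y_n$. Up to these, a biquadratic lattice with a smooth curve $Q=0$ has the form (E) below, and its first degeneration is (AW), see \cite{SZ}. In both cases $x_n=X(u_n)$, where $u_n=u_0+nh$ and $h$ has infinite order in a group $\Gset$:
\begin{itemize}
\item[(E)] $\Gset$ is an elliptic curve and $X=\wp$;
\item[(AW)] $\Gset=\Cset/2\pi i\Zset$ and $X(u)=z+z^{-1}$, where $z=e^u$ and $q=e^h$.
\end{itemize}
Let $E$ be the curve $\Gset$ in case (E), and the Riemann sphere with coordinate $z$ in case (AW). We regard a system as the rational function $M(u)=M(X(u),X(u+h))$ on $E$. The condition $M=M^{\dagger}$ becomes $M(-u-h)=\adj M(u)$. We put $M_0=I$ and, for $j\geq1$,
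$$M_j(u)=M(u+(j-1)h)\cdots M(u),\qquad M_{-j}(u)=M_j(-u).$$
Then $T_{m+j,m}(t)$ is a scalar multiple of $M_j(u_m+t)$. We write $\deg M_j$ for the degree of the map $E\to\Pset^3$ defined by $M_j$. In case (AW) we always assume:
\begin{itemize}
\item[(R)] as $z\to0$, a scalar multiple of $M$ tends to an invertible matrix, and the ratio $\la$ of its eigenvalues is not in $q^{\Zset}$.
\end{itemize}

Finally, let $F=\Cset((t))$ and $\bar f(t)=f(-t)$. For a nonzero matrix $S$ over $F$, let $\langle S\rangle\in\Pset^3$ be the class of its first nonzero coefficient. For $\Phi\in GL_2(F)$, let $[\Phi]$ be the $\Cset[[t]]$-module spanned by the rows of $\Phi$, taken up to scalar multiples. These classes are the vertices of a tree \cite[Chapter II, \S1]{Se}. The distance $d([\Phi],[\Psi])$ is the order of vanishing of $\det(t^r\Psi\Phi^{-1})$, where $r$ is chosen so that $t^r\Psi\Phi^{-1}$ is regular and nonzero at $t=0$. The neighbors of the class of a module $\Lambda$ correspond to the lines in $\Lambda/t\Lambda$. Conjugation acts on the tree, and we define
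\begin{equation}\label{2.4}
\mu([\Phi],[\Psi])=\begin{cases}0&\text{if }\langle\Psi\Phi^{-1}\rangle=\langle\bar\Psi\Phi^{-1}\rangle,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
This does not depend on the representatives, and applying $\adj$ shows that $\mu(a,b)=\mu(\bar b,\bar a)$.

\section{Statement of the main results}\label{se3}
The first theorem makes no assumption on the nodes.

\begin{Theorem}\label{th3.1}
Suppose that a nondegenerate integrable matrix $K$ commutes with a full band matrix of width $\ell\geq1$. Then a tail of $K$ is generated by a system on a biquadratic lattice. The system can be taken to be a polynomial of degree at most $2\ell$ in each variable.
\end{Theorem}

For $\ell=1$ the converse holds on every lattice. Hence, up to finitely many initial rows and columns, the next theorem lists all nondegenerate integrable matrices that commute with Jacobi matrices.

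\begin{Theorem}\label{th3.2}
Let $x_{-1},x_0,\dots,x_N$ be distinct consecutive nodes of a biquadratic lattice, where $N\leq\infty$. Let $(K_{mn})_{0\leq m,n<N}$ be generated by a polynomial $G=G^{\dagger}$ of degree at most two in each variable, invertible at $(x_n,x_{n+1})$ for $0\leq n<N-1$. Assume that $G(x_0,x_{-1})Y_0=0$ and, if $N<\infty$, that $G(x_{N-1},x_N)Y_{N-1}=0$. Then $K$ commutes with the Jacobi matrix defined by
\begin{equation}\label{3.1}
D_{nn}I=\frac{G(x_n,x_n)}{Q(x_n,x_n)},\qquad
D_{n,n+1}Y_{n+1}=\frac{G(x_n,x_{n+1})Y_n}{(x_{n+1}-x_n)\,\partial_yQ(x_n,x_{n+1})}.
\end{equation}
\end{Theorem}

In time and band limiting the cutoff is arbitrary. We therefore call $K$ \emph{prolate} if there is an $\ell$ such that almost all tails $K^{[N]}$ commute with nonscalar band matrices of width at most $\ell$.

Let $M$ be a system on a lattice (E) or (AW), and let $O=\{p+nh\}$ be an orbit in $\Gset$. Choose $\Phi_n\in PGL_2(F)$ with
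$$\Phi_{n+1}(t)=M(p+nh+t)\Phi_n(t),$$
and put $v_n=[\Phi_n]$. Since $M$ has finitely many singular points, $v_n$ equals a fixed vertex $v_-$ for $n\ll0$ and a fixed vertex $v_+$ for $n\gg0$. Let $\ga$ be the segment joining $v_-$ to $v_+$.

We call $O$ \emph{special} if $O=-O$, and \emph{ordinary} otherwise. A special orbit can be written as $\{\om+nh\}$ with $2\om=0$, where $n$ runs over $\Zset$ or over $\Zset+\frac12$. On such an orbit we normalize $\Phi_n$ by
\begin{equation}\label{3.2}
\Phi_{-n}=\bar\Phi_n.
\end{equation}
By the symmetry of $M$, it suffices to arrange this for the smallest $|n|$. In the first case take $\Phi_0=I$. In the second, $S(t)=M(\om-h/2+t)$ satisfies $\bar S=\adj S$. The even series $\det S$ can be written as $\rho\bar\rho$. Hilbert's Theorem 90 then gives $S/\rho=\Phi\bar\Phi^{-1}$, and we take $\Phi_{1/2}=\Phi$.

The \emph{weight} $w_O$ and the set $\cA_O$ of \emph{admissible vertices} are defined as follows. On an ordinary orbit,
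$$w_O=\tfrac12d(v_-,v_+),\qquad \cA_O=\ga.$$
On a special orbit $v_-=\bar v_+$, so $d(v_-,v_+)$ is even. We put
$$w_O=\tfrac12d(v_-,v_+)+\mu(v_-,v_+),$$
and note that $\mu(v_-,v_+)=1$ whenever $v_-\neq v_+$. The set $\cA_O$ consists of
\begin{itemize}
\item the vertex $v_+$, if $w_O=0$;
\item $v_+$ and its two neighbors fixed by conjugation, if $w_O=1$;
\item the interior vertices of $\ga$ and all their neighbors, if $w_O\geq2$.
\end{itemize}
The weight of the system is $w=\sum_Ow_O$ in case (E), and $w=2+\sum_Ow_O$ in case (AW). Only finitely many orbits contribute.

\begin{Theorem}\label{th3.3}
Let $K$ be generated by a system on an elliptic lattice, or by a system satisfying {\rm(R)} on an Askey-Wilson lattice. Then $K$ is prolate if one of the following holds:
\begin{itemize}
\item[(a)] $w<6$;
\item[(b)] $w=6$, and $v_n\in\cA_O$ for every orbit $O$ and every $n$.
\end{itemize}
Conversely, if $K$ is nondegenerate and prolate, then {\rm(a)} or {\rm(b)} holds.
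\end{Theorem}

Theorems \ref{th3.1} and \ref{th3.2} are proved in Section \ref{se4}, and Theorem \ref{th3.3} in Section \ref{se5}.

\section{The lattice and the difference system}\label{se4}
For a curve $Z\subset\Cset^2$ we write $Z(x)=\{y:(x,y)\in Z\}$.

\begin{Lemma}\label{le4.1}
Let $K$ be nondegenerate, and suppose that $K^{[N]}$ commutes with a band matrix $D$. Put
$$R_m(y)=\sum_{k\geq N}\frac{D_{mk}Y_k}{x_k-y}.$$
There is a rational matrix function $\Ga=-\Ga^{\dagger}$, which is $O(1/y)$ as $y\to\infty$, such that
\begin{equation}\label{4.1}
R_m(y)=\Ga(x_m,y)Y_m\qquad\text{for all }m\geq N.
\end{equation}
The poles of $\Ga$ are simple. They form a symmetric curve $Z$ without horizontal or vertical components, and $Z(x_m)=\{x_k:D_{mk}\neq0\}$ for almost all $m$.
\end{Lemma}

\begin{proof}
Let $D$ have width at most $\ell$. The matrix $DK^{[N]}$ is symmetric, so
\begin{equation}\label{4.2}
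\det(R_m(x_n),Y_n)=\det(R_n(x_m),Y_m)\qquad\text{for }|m-n|>\ell.
\end{equation}
Let $x$ and $Y=(A,B)^t$ be indeterminates. Over the field $\Cset(x,A,B)$ consider the linear equations
\begin{equation}\label{4.3}
P(x_n)\det(R_n(x),Y)=\det(S(x_n),Y_n),\qquad n\geq N.
\end{equation}
The unknowns are the coefficients of a polynomial $P(y)$ and a vector polynomial $S(y)$, both of degree at most $2\ell+1$. Take finitely many of the equations and specialize $(x,Y)$ to $(x_m,Y_m)$ with $m$ large. By \eqref{4.2}, the denominator and the numerator of $R_m$ give a nonzero solution. Thus every maximal minor vanishes at almost all $(x_m,Y_m)$. The minors are homogeneous in $Y$, so they vanish identically, and \eqref{4.3} has a nonzero solution.

Nondegeneracy is unaffected by extending the field of coefficients. In particular $P\neq0$, since otherwise also $S=0$. Put $R=S/P$. For almost all $n$ we have
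$$\det(R_n(x),Y)=\det(R(x_n),Y_n).$$
The operators $\partial_A^2$, $\partial_A\partial_B$, $\partial_B^2$ and $A\partial_A+B\partial_B-1$ annihilate the left side. By nondegeneracy they annihilate $R$. Hence $R(y)=\Ga(x,y)Y$ with $\Ga$ rational, and \eqref{2.1} gives
\begin{equation}\label{4.4}
R_n(y)=-\Ga^{\dagger}(x_n,y)Y_n\qquad\text{for almost all }n.
\end{equation}

Suppose that $\Ga^{\dagger}$ has a pole along a line $y=c$. The leading coefficient of the pole annihilates only finitely many $Y_n$, so almost all $R_n$ have a pole at $c$. This is impossible, because the nodes are distinct and $D$ is a band matrix. In the same way, $\Ga^{\dagger}=O(1/y)$.

Consequently $\Ga(x_m,y)$ is defined for every $m$. Fix $m\geq N$. Equations \eqref{4.2} and \eqref{4.4} give $\det(R_m(x_n)-\Ga(x_m,x_n)Y_m,Y_n)=0$ for almost all $n$, which proves \eqref{4.1}. Comparing \eqref{4.1} with \eqref{4.4}, we obtain $\Ga=-\Ga^{\dagger}$.

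For almost all $m$ the line $x=x_m$ meets $Z$ transversally at smooth points. By (N), for almost all $m$ the leading coefficients of $\Ga$ at these points do not annihilate $Y_m$. The remaining assertions now follow from \eqref{4.1}.
\end{proof}

Suppose now that the nodes form a biquadratic lattice, that $\Ga=-\Ga^{\dagger}$, and that for $m\geq m_0$
\begin{equation}\label{4.5}
\Ga(x_m(s),y)=\sum_{|k-m|\leq\ell}\frac{\Ga_{km}(s)}{x_k(s)-y}
\end{equation}
with holomorphic germs $\Ga_{km}$. Comparing the poles at $s=t$ of $\Ga(x_m(s),x_k(t))$ and $\Ga(x_k(t),x_m(s))$, we find
\begin{equation}\label{4.6}
\dot x_k\,\Ga_{mk}=\dot x_m\adj\Ga_{km},\qquad k,m\geq m_0.
\end{equation}

\begin{Lemma}\label{le4.2}
Let $K$ be generated by a system. Assume that \eqref{4.5} holds with $\Ga_{km}=a_{mk}T_{km}$, where the $a_{mk}$ are scalar germs, and put $D_{mk}=a_{mk}(0)$. Then $D_{mn}=D_{nm}$ and $(DK)_{mn}=(DK)_{nm}$ for $m,n\geq m_0$.
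\end{Lemma}

\begin{proof}
Since $\adj T_{km}=(\dot x_k/\dot x_m)T_{mk}$, equation \eqref{4.6} gives $a_{km}=a_{mk}$. From \eqref{2.3} and \eqref{4.5} we get
\begin{equation}\label{4.7}
\sum_ka_{mk}(s)K_{kn}(s,t)=\det\bigl(\Ga(x_m(s),x_n(t))Y_m(s),Y_n(t)\bigr).
\end{equation}
By \eqref{2.1} and $\Ga=-\Ga^{\dagger}$, the right side is invariant under $(m,s)\leftrightarrow(n,t)$. The left side is holomorphic at the origin, where it equals $(DK)_{mn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3.1}]
Let $\Ga$ be given by Lemma \ref{le4.1}, and let $Z'$ be the union of $Z$ and the diagonal. For large $m$ we have $Z'(x_m)=\{x_{m-\ell},\dots,x_{m+\ell}\}$. Hence the reduced equation $\Pi$ of $Z'$ has degree $2\ell+1$ in each variable, and it is $x-y$ times a symmetric polynomial. Therefore $\Ga=G/\Pi$, where $G=G^{\dagger}$ is a polynomial of degree at most $2\ell$ in each variable.

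The function $(x,y)\mapsto\#(Z'(x)\cap Z'(y))$ is constructible, so it is constant on each component of $Z'$ outside a finite set. At $(x_m,x_{m+j})$ it equals $2\ell+1-|j|$. Let $C$ be the union of the components on which its generic value is $2\ell$. Then $C$ is symmetric, it does not contain the diagonal, and $C(x_m)=\{x_{m-1},x_{m+1}\}$ for large $m$. Its reduced equation is the required polynomial $Q$.

The points $p_m=(x_{m-\ell},\dots,x_{m+\ell})$ are smooth points of the algebraic set
$$\{(y_{-\ell},\dots,y_{\ell}):Q(y_i,y_{i+1})=0\text{ for all }i\},$$
which is parametrized near $p_m$ by the germs $x_{m+i}(t)$. For large $m$, the component $W$ through $p_m$ is a curve containing infinitely many of these points. So $\Pi(y_0,y_j)$ vanishes on $W$ for $|j|\leq\ell$. This gives \eqref{4.5}, with $\Ga_{km}$ a scalar multiple of $G(x_m(s),x_k(s))$. By \eqref{4.1},
\begin{equation}\label{4.8}
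D_{mk}Y_k=\Ga_{km}(0)Y_m.
\end{equation}
Apply this to $(m,m+1)$ and to $(m+1,m)$, and use \eqref{4.6}. We obtain
$$\det\frac{\Ga_{m+1,m}(0)}{D_{m,m+1}}=\frac{\dot x_{m+1}(0)}{\dot x_m(0)}.$$
Thus the $Y_m$ satisfy \eqref{2.2} at $t=0$, with $M=G$ and suitable signs of $c_m$. Let $K'$ be a matrix generated by these data. It agrees with a tail of $K$ off the diagonal.

By \eqref{4.8}, the vectors $\Ga_{km}(0)Y_m$ and $T_{km}(0)Y_m$ are parallel. Up to scalar factors, both matrices are the values at $p_m$ of polynomial matrices on $W$. By (N), the parallelism holds on all of $W$ and for every vector $Y$. A matrix for which every vector is an eigenvector is scalar. Hence $\Ga_{km}=a_{mk}T_{km}$, and $a_{mk}(0)=D_{mk}$. By Lemma \ref{le4.2}, the entries of $[D,K']$ with large indices vanish. The same is then true for $[D,K-K']$. Since $D_{n,n+1}\neq0$, the difference $K_{nn}-K'_{nn}$ is eventually constant, and it can be absorbed in $\dot Y_{n_0}(0)$.
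\end{proof}

\begin{proof}[Proof of Theorem \ref{th3.2}]
The function $\Ga=G/((x-y)Q)$ has an expansion \eqref{4.5} with $\ell=1$. The matrix $G(x,x)$ is scalar, because $G=G^{\dagger}$. So $\Ga_{km}=a_{mk}T_{km}$ for $0\leq k,m<N$, and the numbers $a_{mk}(0)$ are given by \eqref{3.1}. We can now repeat the proof of Lemma \ref{le4.2}. The terms with $k=-1$ and $k=N$ contribute to \eqref{4.7} germs which are holomorphic at the origin. They vanish there by the boundary conditions.
\end{proof}

\section{The commuting band matrices}\label{se5}
In this section the lattice is (E) or (AW).

\subsection{Auxiliary facts}\label{ss5.1}
Let $C_0\subset\Pset^1\times\Pset^1$ be the diagonal. For $j\geq1$, let $C_j$ be the closure of the image of $u\mapsto(X(u),X(u+jh))$. This map is injective on $\Gset$, and $C_j$ has a symmetric equation $Q_j$ of degree two in each variable. In case (E) the curve $C_j$ is smooth. In case (AW) its only singularity is a node at $P=(\infty,\infty)$. Near $P$ we use small coordinates $z,z'$ with $x=z+1/z$ and $y=z'+1/z'$, in which the two branches are $z'=q^{\pm j}z$. Put $Z_\ell=C_0\cup\dots\cup C_\ell$.

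The point of $C_\ell$ with parameter $u\in\Gset$ lies on $Z_{\ell-1}$ exactly when
\begin{equation}\label{5.1}
u+\ell h=-(u+kh)\quad\text{for some integer $k$ with }|k|<\ell.
\end{equation}
This $k$ is unique, and the second curve through the point is $C_{|k|}$. We call such a $u$ a \emph{crossing}. The crossings, together with $P$ in case (AW), account for the intersection numbers $C_\ell\cdot C_0=4$ and $C_\ell\cdot C_j=8$. So all crossings are transversal.

At a crossing the involution pairs the shifts $\ell$ and $k$. We say that the crossing is \emph{matched} if $\langle M_\ell(u+t)\rangle=\langle M_k(u+t)\rangle$. Let $\nu(\ell)$ be the number of unmatched crossings, and set
\begin{equation}\label{5.2}
\ka(\ell)=\deg M_\ell+\nu(\ell)+\begin{cases}0&\text{in case (E)},\\2\ell&\text{in case (AW)}.\end{cases}
\end{equation}
Let $\cG_\ell$ be the space of matrix polynomials $G=G^{\dagger}$, of degree at most $2\ell$ in each variable, such that $G(X(u),X(u+jh))$ is a scalar multiple of $M_j(u)$ for $0\leq j\leq\ell$. Replacing $u$ by $-u$ gives the same property for $-\ell\leq j<0$.

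\begin{Lemma}\label{le5.1}
{\rm(i)} We have
$$\dim\cG_\ell\geq1+\sum_{j=1}^{\ell}\left(4j+1-\tfrac12\ka(j)\right).$$
{\rm(ii)} Suppose that $G\in\cG_\ell$ does not vanish identically on $C_\ell$. Then it vanishes at no more than $8\ell-\ka(\ell)$ points $u\in\Gset$ of $C_\ell$ which are not crossings.
\end{Lemma}

\begin{proof}
Let $\pi:\Pset^1\times\Pset^1\to\Pset^2$ be the quotient by $(x,y)\mapsto(y,x)$. Consider the $\dagger$-invariant matrix sections of $\cO(2\ell,2\ell)|_{Z_\ell}$ which are multiples of $M_j$ on each $C_j$. They form a coherent sheaf $\cF_\ell$ on the curve $\pi(Z_\ell)$. The curve $Z_\ell$ has bidegree $(2\ell+1,2\ell+1)$, and $\cO(-1,-1)$ has no cohomology. Therefore $H^0(\cF_\ell)=\cG_\ell$. Also $\chi(\cF_0)=1$.

Restriction to $C_\ell$ has kernel $Q_\ell\cF_{\ell-1}$. We determine its image, which is a sheaf on the smooth conic $\pi(C_\ell)$. The multiples of $M_\ell$ which are regular sections of the pullback of $\cO(2\ell,2\ell)$ form a line bundle on $E$ of degree $8\ell-\deg M_\ell$. Let $\cL$ be its subsheaf of sections which vanish at the unmatched crossings and, in case (AW), vanish to order $\ell$ at $z=0$ and $z=\infty$. Then $\deg\cL=8\ell-\ka(\ell)$. We claim that the image is the sheaf $\cL^+$ of invariant sections of $\cL$.

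Near a crossing, a section on $Z_\ell$ is a pair of sections on the two branches having the same value. The possible values on the two branches fill the lines $\langle M_\ell\rangle$ and $\langle M_k\rangle$. Thus at a matched crossing every section on $C_\ell$ extends, and at an unmatched one it extends if and only if it vanishes. Averaging over $\dagger$ makes the extension invariant.

It remains to consider the point $P$ in case (AW), where we may pass to completions. By (R) there is $\Phi\in GL_2(\Cset[[z]])$ such that $M$ is a multiple of $\Phi(qz)\diag(\la,1)\Phi(z)^{-1}$. Replace a local section $G$ by $(\adj\Phi(z'))\,G\,\Phi(z)$, an operation which commutes with $\dagger$. The section becomes $\diag(g(z,z'),g(z',z))$, subject to
\begin{equation}\label{5.3}
g(z,q^jz)=\la^jg(q^jz,z),\qquad|j|\leq\ell.
\end{equation}
These conditions apply to each homogeneous part of $g$ separately. In degree $e$ they say that a linear combination of the $2e+2$ distinct exponentials $q^{ij}$ and $(\la q^i)^j$, $0\leq i\leq e$, vanishes for $2\ell+1$ consecutive values of $j$. By the Vandermonde determinant there is no nonzero solution with $e<\ell$.

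For $e=\ell$ there are $\ell+1$ unknowns and only $\ell$ conditions, since $j=0$ is automatic and $-j$ is equivalent to $j$. So a solution $g\neq0$ exists. It does not vanish on the branch $z'=q^{\ell}z$. Otherwise it would be divisible by $(z'-q^{\ell}z)(z-q^{\ell}z')$, and the quotient would be a solution of degree $\ell-2$ for $|j|\leq\ell-1$. This proves the claim, and (ii) follows.

The fixed points of the involution on $E$ are the four crossings (two in case (AW)) with $k=0$. At such a point the line $\langle M_\ell\rangle$ is preserved by $\adj$, so it consists of scalar or of traceless matrices. In the first case the crossing is matched, and $\dagger$ acts on the fiber of $\cL$ by $+1$. In the second case it is unmatched. The generator of $\cL$ then contains an extra factor $t$, and the sign is again $+1$. Hence $\cL$ is the pullback of $\cL^+$, and
$$\chi(\cF_\ell)-\chi(\cF_{\ell-1})=\chi(\cL^+)=\tfrac12(8\ell-\ka(\ell))+1.$$
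Since $\dim H^0\geq\chi$ on a curve, we obtain (i).
\end{proof}

The next lemma shows when the pairing compensates for a step away from $\ga$. For a vertex $b$ put $\var(b)=d(b,\ga)$ on an ordinary orbit, and
$$\var(b)=d(b,\ga)+\mu(v_-,b)-\mu(v_-,v_+)$$
on a special orbit.

\begin{Lemma}\label{le5.2}
We have $\var(b)\geq0$, with equality if and only if $b\in\cA_O$.
\end{Lemma}

\begin{proof}
This is clear unless $O$ is special and $\mu(v_-,v_+)=1$. In that case let $d(v_-,v_+)=2r$. The midpoint of $\ga$ is fixed by conjugation. Comparing determinants, we see that a module $\Lambda$ representing it satisfies $\bar\Lambda=\Lambda$. The induced involution of $\Lambda/t\Lambda$ is not scalar. For $r>0$ this is because it exchanges the two directions of $\ga$, and for $r=0$ it is the condition $\mu(v_-,v_+)=1$.

So we can choose $e\in\Lambda$ such that $\bar e,e$ is a basis of $\Lambda$ and $v_+$ is spanned by $t^r\bar e$ and $e$. Let $\Theta$ be the matrix with rows $\bar e,e$. Put
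$$\Theta_i=\diag(t^i,1)\Theta,\qquad\ga_i=[\Theta_i].$$
Then $\ga=\{\ga_i:|i|\leq r\}$ and $v_{\pm}=\ga_{\pm r}$. The matrix $\Theta_i\Theta_{-r}^{-1}$ is diagonal, while $\bar\Theta_i\Theta_{-r}^{-1}$ is antidiagonal. Hence $\mu(v_-,\ga_i)=1$ for all $i\in\Zset$. It follows that $\var=0$ on $\ga$, and $\var(\ga_{\pm(r+1)})=1$.

Every other vertex at distance one from $\ga$ has the form $b=[\Psi]$, where
$$\Psi=\begin{pmatrix}t&0\\1&\beta\end{pmatrix}\Theta_i,\qquad\beta\in\Cset\setminus\{0\},\quad|i|\leq r.$$
We compute
$$\Psi\Theta_{-r}^{-1}=\begin{pmatrix}t^{i+r+1}&0\\t^{i+r}&\beta\end{pmatrix},\qquad
\bar\Psi\Theta_{-r}^{-1}=\begin{pmatrix}0&(-t)^{i+1}\\ \beta t^r&(-t)^i\end{pmatrix}.$$
Both leading coefficients have a zero first row. For the first matrix, the second row is proportional to $(0,1)$ if $i>-r$ and to $(1,\beta)$ if $i=-r$. For the second, it is proportional to $(0,1)$ if $i<r$ and to $(\beta,(-1)^r)$ if $i=r$. Thus $\var(b)=\mu(v_-,b)$ vanishes exactly when $|i|<r$, or when $r=0$ and $\beta=\pm1$. The last two vertices are the neighbors fixed by conjugation. Finally, $\var(b)\geq1$ if $d(b,\ga)\geq2$.
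\end{proof}

\begin{Proposition}\label{pr5.3}
For large $\ell$ we have $\ka(\ell)=w\ell+\var_0$, where $\var_0\geq0$ does not depend on $\ell$. Moreover, $\var_0=0$ if and only if $v_n\in\cA_O$ for all $O$ and $n$.
\end{Proposition}

\begin{proof}
Let $\mathcal{N}$ be the pullback of $\cO_{\Pset^3}(1)$ under $M_\ell$. Then $\det M_\ell$ defines a section of $\mathcal{N}^2$, which vanishes at $p+nh$ to order $d(v_n,v_{n+\ell})$. In case (AW) it does not vanish at $z=0,\infty$, by (R). Hence
$$\deg M_\ell=\frac12\sum_O\sum_nd(v_n,v_{n+\ell}).$$
By \eqref{5.1}, the crossings are the points $\om+nh$ of the special orbits with $n<0<n+\ell$, and $k=-2n-\ell$. By \eqref{3.2}, at such a point
$$M_\ell=\Phi_{n+\ell}\Phi_n^{-1},\qquad M_k=\bar\Phi_{n+\ell}\Phi_n^{-1}$$
up to scalars. So this crossing contributes $\mu(v_n,v_{n+\ell})$ to $\nu(\ell)$.

Fix an orbit, and choose $L$ such that $v_n=v_{\pm}$ for $\pm n>L$. Let $\ell>2L$, and split both sums into the $\ell$ residue classes of $n$ modulo $\ell$. Each class contains at most one index with $|n|\leq L$. A class with no such index contributes $w_O$. If there is one, the distances contribute
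$$\tfrac12\bigl(d(v_-,v_n)+d(v_n,v_+)\bigr)=\tfrac12d(v_-,v_+)+d(v_n,\ga).$$
On a special orbit we must add the crossing of the class. It gives $\mu(v_-,v_n)$ if $n>0$, and $\mu(v_n,v_+)=\mu(v_-,v_{-n})$ if $n<0$. For $n=0$ there is no crossing, and $\mu(v_-,v_0)=0$ because $\Phi_0=\bar\Phi_0$.

Thus the class contributes $w_O+\var(v_n)$ on an ordinary orbit, and $w_O+\var(v_{|n|})$ on a special one. On a special orbit $\cA_O$ is invariant under conjugation, so the proposition follows from Lemma \ref{le5.2}.
\end{proof}

\subsection{Construction of the band matrices}\label{ss5.2}
\begin{Proposition}\label{pr5.4}
Let $K$ be generated by $M$.

{\rm(i)} Suppose that
\begin{equation}\label{5.4}
\sum_{j=1}^{\ell}(\ka(j)-6j)<2\ell.
\end{equation}
Then almost all tails of $K$ commute with nonscalar band matrices of width at most $\ell$.

{\rm(ii)} Let $K$ be nondegenerate, fix $L$, and let $N$ be sufficiently large. Suppose that $K^{[N]}$ commutes with a nonscalar band matrix $D$ of width at most $L$. Then there is $\ell\geq1$ such that, for almost all $m$, we have $D_{m,m+\ell}\neq0$ and $D_{m,m+j}=0$ for $j>\ell$. This $\ell$ satisfies $\ka(\ell)\leq6\ell$.
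\end{Proposition}

\begin{proof}
In (i) put $L=\ell$. In both parts take $N$ so large that, for $m\geq N-2L$, the nodes $x_m$ are finite and distinct, $M$ is regular and invertible at $u_m$, and $2u_m+ih\neq0$ for $|i|\leq4L$.

(i) Impose on $G\in\cG_\ell$ the conditions
\begin{equation}\label{5.5}
G(x_m,x_n)=0\qquad\text{for }m<N\leq n\leq m+\ell.
\end{equation}
At each of these points $G$ is a multiple of a fixed invertible matrix. So \eqref{5.5} consists of $\sum_{j=1}^{\ell}j$ linear conditions. By Lemma \ref{le5.1}(i) and \eqref{5.4}, the space of solutions has dimension greater than one. Choose a solution $G$ which is not a multiple of $Q_1\cdots Q_\ell I$. Then $G$ does not vanish identically on some $C_j$ with $j\geq1$.

The function $\Ga=G/((x-y)Q_1\cdots Q_\ell)$ satisfies the hypotheses of Lemma \ref{le4.2} with $m_0=N-\ell$. By \eqref{5.5}, the resulting matrix $D$ has $D_{nm}=0$ for $m<N\leq n$. Hence $D^{[N]}$ and $D^{[N]}K^{[N]}$ are symmetric, which means that $D^{[N]}$ commutes with $K^{[N]}$. Almost all entries $D_{m,m+j}$ are nonzero, so $D^{[N]}$ is not scalar.

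(ii) Let $\Ga$ and $Z$ be as in Lemma \ref{le4.1}. Every component of $Z$ contains infinitely many points $(x_m,x_{m+j})$ for some $|j|\leq L$, so it is one of the curves $C_0,\dots,C_L$.

If $Z\subset C_0$, then $D$ is diagonal by \eqref{4.1}. It follows that $D_{mm}=D_{nn}$ whenever $K_{mn}\neq0$. For fixed $m$ this holds for almost all $n$, so $D$ is scalar. Therefore the largest $\ell$ with $C_\ell\subset Z$ is positive, and it has the stated property by Lemma \ref{le4.1}.

Write $\Ga=G/((x-y)Q_1\cdots Q_\ell)$. Taking residues in \eqref{4.1}, we see that $G(x_m,x_{m+j})Y_m$ is parallel to $Y_{m+j}$, and hence to $M_j(u_m)Y_m$. By (N), $G$ is a multiple of $M_j$ on $C_j$. Thus $G\in\cG_\ell$, and $G$ does not vanish identically on $C_\ell$.

For $N\leq m<N+\ell$, the function $R_m$ has no pole at $x_{m-\ell}$. So $G(x_m,x_{m-\ell})Y_m=0$. Since $G$ is a multiple of an invertible matrix at this point, it vanishes at $(x_m,x_{m-\ell})$ and at $(x_{m-\ell},x_m)$. These are $2\ell$ distinct points of $C_\ell$, and none of them is a crossing. Lemma \ref{le5.1}(ii) gives $2\ell\leq8\ell-\ka(\ell)$.
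\end{proof}

\begin{proof}[Proof of Theorem \ref{th3.3}]
If (a) or (b) holds, then $\ka(j)\leq6j$ for large $j$ by Proposition \ref{pr5.3}. So \eqref{5.4} holds for large $\ell$, and $K$ is prolate.

Conversely, let $K$ be nondegenerate and prolate, with widths bounded by $\ell_0$. Fix $k\geq1$ and take $N$ large enough for Proposition \ref{pr5.4}(ii) with $L=k\ell_0$. Let $D$ be a nonscalar band matrix of width at most $\ell_0$ commuting with $K^{[N]}$, and let $\ell\geq1$ be the corresponding integer. Then $D^k$ also commutes with $K^{[N]}$, and its integer is $k\ell$. Hence $\ka(k\ell)\leq6k\ell$. Since $k$ is arbitrary, Proposition \ref{pr5.3} shows that either $w<6$, or $w=6$ and $\var_0=0$.
\end{proof}

\section{Examples and Casorati transformations}\label{se6}
\begin{Example}\label{ex6.1}
Take $x_n=n$, $Q=(x-y)^2-1$ and
$$G=\Bigl(\tfrac{N-1}{2}(x+y+1)-xy\Bigr)\Bigl(\cos\theta\,I+i(y-x)\sin\theta\diag(1,-1)\Bigr).$$
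This system generates Slepian's matrix. Theorem \ref{th3.2} returns his Jacobi matrix: $D_{n,n+1}=\frac12(n+1)(N-1-n)$ and, up to an additive constant, $D_{nn}=(n-\frac{N-1}{2})^2\cos\theta$.
\end{Example}

\begin{Example}\label{ex6.2}
On an elliptic lattice put $\xi=\wp(u+h/2)$ and
\begin{equation}\label{6.1}
M(u)=g(\xi)I+\wp'(u+h/2)V(\xi),
\end{equation}
where $g$ is a cubic polynomial and $V$ is a traceless matrix polynomial of degree at most one. Then $M$ is a section of $\mathrm{Mat}_2\otimes\cO_E(6p)$ with $p=-h/2$, and its values at the four crossings of $C_1$ are scalar. A crossing can therefore be unmatched only if this section vanishes there. So $\ka(1)\leq6$, and by Proposition \ref{pr5.4}(i) almost all tails commute with nonscalar tridiagonal matrices. These should be compared with the rank one operator of van Diejen \cite{vD}.

Every polynomial $f(\xi)$ of degree six occurs as $\det M=g^2+\wp'^2\det V$. Indeed, choose $g$ by interpolation so that $f-g^2$ has degree at most five and is divisible by the cubic $\wp'^2$. Then take $V$ antidiagonal.
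\end{Example}

We now produce systems for which wider matrices are needed. Choose distinct $c_1,c_2\in\Cset$ and vectors $\psi_1,\psi_2\in\Cset^2$ with $\tau=\det(\psi_1,\psi_2)\neq0$. Define the matrix $U(x)$ and the vectors $\hat Y_n$ by
\begin{equation}\label{6.2}
U(x)Y=\begin{pmatrix}(x-c_2)\det(Y,\psi_1)\\(x-c_1)\det(Y,\psi_2)\end{pmatrix},\qquad
\hat Y_n=\frac{U(x_n)Y_n}{\sqrt{\tau(x_n-c_1)(x_n-c_2)}}.
\end{equation}
When $Y$ consists of two consecutive orthogonal polynomials, the determinants in \eqref{6.2} are Casorati determinants of the kind used in \cite{I}.

The vectors $\hat Y_n$ solve the system $\hat M(x,y)=U(y)M(x,y)\adj U(x)$. The matrices $\Phi_n$ are multiplied on the left by $U(X(p+nh+t))$. Suppose that $c_1,c_2$ are not branch values of $X$. Then the vertices at the two points over $c_i$ move to the neighbors determined by $\psi_i$, and all other vertices stay in place. In particular $w$ does not change, and Theorem \ref{th3.3} tells us which transformations preserve the prolate property.

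If $w<6$, all of them do. If $w=6$, a vertex of an ordinary orbit can only move along $\ga$, so no continuous parameter appears. This is the counterpart of Dur\'an's Christoffel transforms \cite{Du} and of the masses without free parameters in \cite{I}. On a special orbit there is more freedom.

\begin{Example}\label{ex6.3}
Let $\om\neq0$ be a half-period and let $\alpha\geq5$ be an integer. In Example \ref{ex6.2} take $f$ with simple roots $\wp(\om)$ and $\wp(\om+\alpha h)$. Choose its four other roots to be simple and to correspond to four different pairs $\pm O$ of ordinary orbits. These orbits have total weight $4$, and their vertices are admissible.

We have $g(\wp(\om))=0$ and $\det V(\wp(\om))\neq0$. So the leading coefficient of $M$ at $\om-h/2$ is traceless and invertible. On the orbit $O=\om+h(\Zset+\frac12)$ it follows that $v_n$ is a fixed vertex $o$ for $|n|<\alpha$, while $v_n=v_{\pm}$ is a neighbor of $o$ for $\pm n>\alpha$. The other special orbits have weight zero and constant $v_n$. If $v_+=v_-$, then $w<6$. Otherwise $w_O=2$, $w=6$, and all neighbors of $o$ are admissible.

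Apply \eqref{6.2} with $c_1=\wp(\om+\frac32h)$, $c_2=\wp(\om+\frac72h)$ and \emph{arbitrary} independent vectors $\psi_1,\psi_2$. In either case the new matrices are prolate. The transformation depends on two free parameters, the directions of $\psi_1$ and $\psi_2$. Four vertices have moved, so $\ka(1)$ increases from $6$ to $10$. By Proposition \ref{pr5.4}(ii), the distant tails of a nondegenerate matrix of this family commute with no Jacobi matrix.

The construction can be repeated at the other half-integers $n$ with $0<n<\alpha$. These $\alpha$ positions are the elliptic analogue of the $\alpha$ points at which free masses are added in \cite{HI,I} when $d=\pm q^{1/2}$ and $a=dq^{\alpha}$.
\end{Example}

We close with two remarks on the scope of the results.

\begin{Remark}\label{re6.4}
Nondegeneracy holds for very general initial data as soon as $v_-\neq v_+$ on some orbit, as in Example \ref{ex6.3}. To see this, let $\Bbbk$ be a countable algebraically closed field over which the lattice and the system are defined. Put $\rho_n=A_n/B_n$, and take $\rho_0$ and $x_0$ algebraically independent over $\Bbbk$. Then $x_n$ and $\rho_n$ lie in the function field $\Bbbk(\rho_0)(E)$, where they have degrees $2$ and $\deg M_n$. A polynomial relation between $x_n$ and $\rho_n$ valid for infinitely many $n$ can be chosen with coefficients in this field. It would bound the degrees of these $\rho_n$, whereas $\deg M_n\to\infty$ by the proof of Proposition \ref{pr5.3}.
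\end{Remark}

\begin{Remark}\label{re6.5}
Condition (R) is used only at the fixed points $z=0,\infty$ of the shift. Extending Theorem \ref{th3.3} to resonant or irregular systems, or to the remaining degenerate lattices, requires the analogue of the computation following \eqref{5.3}. We have not carried this out.
\end{Remark}

\end{document}
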